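# Singular self-similar profiles of the fast diffusion equation without radial symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hui constructed radial singular solutions of $\Delta v^m+\alpha v+\beta x\cdot\nabla v=0$ in $\mathbb R^n\setminus\{0\}$ for $0<m<\frac{n-2}{n}$, and they are known to be unique among radial functions. We prove uniqueness with no symmetry assumption, even locally, and show that Hui's range of $\beta$ is optimal. In that range we classify all positive solutions for $m>\frac{n-3}{n-1}$, with no condition at $0$ or $\infty$. Under the natural decay bound at infinity the classification extends to $m>\frac{n-3}{n+1}$. This exponent is sharp: for $m\le\frac{n-3}{n+1}$ we construct non-radial singular profiles.

## 1. Introduction

Let $n\ge3$, $0<m<\frac{n-2}{n}$, $\beta>0$ and $\alpha=\frac{2\beta+1}{1-m}$. We study classical solutions of
$$\Delta v^m+\alpha v+\beta x\cdot\nabla v=0,\qquad v>0. \tag{1}$$
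Equivalently,
$$u(x,t)=(-t)^\alpha v((-t)^\beta x),\qquad t<0, \tag{2}$$
solves $u_t=\Delta u^m$. The case $\alpha=\frac{2\beta+\rho_1}{1-m}$ of [1] reduces to this one on replacing $(v,\alpha,\beta)$ by $(\rho_1^{1/(1-m)}v,\alpha/\rho_1,\beta/\rho_1)$. Put
$$q=\frac\alpha\beta,\qquad \beta_*=\frac{m}{n-2-nm},\qquad m_0=\frac{n-3}{n+1},\qquad m_1=\frac{n-3}{n-1}.$$

### Known results

For $\beta\ge\beta_*$ the following radial solutions are known.

* The homogeneous solution $\mathcal C(x)=(C_*/|x|^2)^{1/(1-m)}$, where $C_*=\frac{2m(n-2-nm)}{1-m}$.
* For each $\lambda>0$, a unique radial solution $v_\lambda$ in $\mathbb R^n$ with $v_\lambda(0)=\lambda$ (Hsu [5]).
* For each $\eta>0$, a radial solution $g_\eta$ in $\mathbb R^n\setminus\{0\}$ with $|x|^qg_\eta(x)\to\eta$ as $x\to0$ (Hui [1, Theorem 1.1]). For $\beta=\beta_*$ it is $\eta|x|^{-(n-2)/m}$.

Hui's theorem extends a result of Daskalopoulos, King and Sesum [2] for $m=\frac{n-2}{n+2}$. It also gives uniqueness of $g_\eta$ among radial solutions when $\beta\ge\beta_*/m$. Hui and Kim [3] extended radial uniqueness to $\beta\ge\beta_*$. Hui [4] gave another proof and conjectured that $|x|^{-q}$ is the only possible blow-up rate; the solution $\mathcal C$ must be excepted. Hsu [6] showed that a radial solution with an exact power blow-up rate has exponent $q$ or $\frac2{1-m}$.

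All these results assume radial symmetry. The symmetry results I know concern special classes: homogeneous solutions [7] (see also [8]) and gradient Yamabe solitons [9].

### New results

Write $S=\mathbb S^{n-1}$.

**Theorem 1 (uniqueness without symmetry).** *Let $v$ be any solution of (1) in $B_R\setminus\{0\}$, where $0<R\le\infty$.*

*(a) The limit $a(\theta)=\lim_{r\to0}r^qv(r\theta)$ exists uniformly on $S$. Either $a\equiv0$, or $a$ is smooth and positive.*

*(b) If $\beta\ge\beta_*$ and $a\equiv\eta>0$, then $v=g_\eta$.*

*(c) If $R=\infty$ and $a>0$, then $\beta\ge\beta_*$. If moreover $\beta=\beta_*$, then $v=g_\eta$ for some $\eta$.*

We call $a$ the *trace* of $v$. Thus Hui's problem, posed without symmetry, has exactly one solution if $\beta\ge\beta_*$ and none if $0<\beta<\beta_*$.

**Theorem 2 (classification).** *Let $\beta\ge\beta_*$ and let $v$ solve (1) in $\mathbb R^n\setminus\{0\}$. Then $v$ is one of $v_\lambda$, $\mathcal C$, $g_\eta$ in each of the following cases:*

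*(a) $m>m_1$;*

*(b) $m>m_0$ and $v=O(|x|^{-2/(1-m)})$ as $|x|\to\infty$;*

*(c) $v$ is radial.*

For $n=3$, case (a) covers every $m$. In all three cases $\mathcal C$ is the only exception to Hui's conjecture. Case (c) is an ODE statement (compare the phase-plane discussion in [17]), which we prove along the way.

**Theorem 3 (symmetry breaking).** *Let $m\le m_0$, $\beta>\beta_*$ and $\eta>0$. For all small $\varepsilon>0$ there is a solution $v$ of (1) in $\mathbb R^n\setminus\{0\}$ with nonconstant positive trace, such that $|v/g_\eta-1|\le C\varepsilon$ and $v=O(|x|^{-2/(1-m)})$ at infinity.*

Together the three theorems give an exact criterion.

**Corollary 4.** *Equation (1) has a non-radial solution in $\mathbb R^n\setminus\{0\}$ with nonzero trace and with $v=O(|x|^{-2/(1-m)})$ at infinity if and only if $m\le\frac{n-3}{n+1}$ and $\beta>\beta_*$.*

The exponent $m_1$ in Theorem 2(a) cannot be lowered either. If $m<m_1$ and $\beta\ge\frac{m}{n-3-(n-1)m}$, then Hsu's solution in $\mathbb R^{n-1}$, viewed as a function on $\mathbb R^n$, is a non-radial solution. I do not decide whether (a) holds at $m=m_1$.

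### Tools

Besides standard elliptic, parabolic and ODE theory, and the facts listed above about $v_\lambda$ and the existence of $g_\eta$, we use three published results.

* **(F1)** A bounded nonnegative local solution of $u_t=\Delta u^m$ has a modulus of continuity depending only on $n$, $m$, its supremum and the distance to the parabolic boundary [10].
* **(F2)** Let $p>1$, $(n-3)p<n+1$ and $0<(p-1)k<n-1$. Then $1$ is the only positive solution of $-\Delta_SW+kW=kW^p$ on $S$ [7, Theorem 6.1].
* **(F3)** Let $\Theta_\ell$ be the zonal spherical harmonics with pole $e_1$, normalized by $\Theta_\ell(e_1)=1$. Then $|\Theta_\ell|\le1$, and each product $\Theta_i\Theta_j$ is a convex combination of the $\Theta_\ell$ [16].

Theorem 1(b) is analogous to Wang's uniqueness theorem for conical self-shrinkers [15], but our proof uses spectral gaps in place of Carleman estimates. Lemma 5 combines the scaling argument of Bénilan and Crandall [12] with the cutoff estimate of Herrero and Pierre [11]. Section 5 uses moving spheres [14, 8] and follows Zou's strategy [13] of combining asymptotics at infinity with reflection.

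## 2. The trace

Set
$$p=\frac1m,\quad \nu=\frac{2m}{1-m},\quad \bar\nu=n-2-\nu>0,\quad \sigma=mq-\nu=\frac1{(p-1)\beta},$$
$$b=\bar\nu-\nu,\qquad k=\nu\bar\nu,\qquad c=k/\sigma .$$
Then $(p-1)k=2\bar\nu=n-2+b$, and
$$\beta\ge\beta_*\iff\sigma\le\bar\nu\iff mq\le n-2,\qquad m>m_0\iff b<1,\qquad b<0\iff p<\tfrac{n+2}{n-2}.$$
For $W(s,\theta)=(v/\mathcal C)^m(e^s\theta)$, equation (1) becomes
$$W_{ss}+\Delta_SW+bW_s-kW+cW^{p-1}(W_s+\sigma W)=0. \tag{3}$$
The function $H=e^{\sigma s}W$ is a fixed multiple of $(e^{qs}v(e^s\theta))^m=u^m(\theta,-e^{s/\beta})$.

**Proof of Theorem 1(a).** We first bound $H$ by an argument of Keller–Osserman type. The function $\psi=\log H$ satisfies
$$\psi_{ss}+\Delta_S\psi+\psi_s^2+|\nabla_S\psi|^2+(b-2\sigma)\psi_s+ce^{-s/\beta}e^{(p-1)\psi}\psi_s=(\nu+\sigma)(\bar\nu-\sigma).$$
Fix $s_0<\min(0,\log R)$. For $s_1<s_0$ let $\chi(s)=(s-s_1)^{-1}-e^{s/\beta}$. Then $\psi-\chi$ attains its maximum on $(s_1,s_0]\times S$.

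At an interior maximum we have $\psi_s=\chi'<0$, $\nabla_S\psi=0$ and $\psi_{ss}+\Delta_S\psi\le2(s-s_1)^{-3}$. Hence
$$ce^{-s/\beta}e^{(p-1)\psi}|\chi'|\le2(s-s_1)^{-3}+|\chi'|^2+C|\chi'|+C.$$
Since $|\chi'|=(s-s_1)^{-2}+\beta^{-1}e^{s/\beta}$, this gives $e^{(p-1)\psi}\le C(1+(s-s_1)^{-2})$. Thus $\psi-\chi\le C$ at that point, with $C$ independent of $s_1$. Such a bound also holds at $s=s_0$. Letting $s_1\to-\infty$ gives $v\le C|x|^{-q}$ near $0$.

Therefore $u$ is bounded on $\{\frac14<|x|<4\}\times(-\delta,0)$ for small $\delta$. By (F1) it extends continuously to $t=0$. So the trace exists uniformly, and $u(x,0)=a(x/|x|)|x|^{-q}$.

Suppose $a(\theta_0)>0$. Then $u$ has a positive lower bound on $\overline{B_\rho(\theta_0)}\times[-\delta,0)$ for small $\rho,\delta$. On the annulus $\rho<|x-\theta_0|<\frac12$ put $f=\varepsilon(|x-\theta_0|^{-n}-2^n)$. For small $\varepsilon$ we have $\Delta f\ge f^p/(1-m)$, so $(t+\delta)^{1/(1-m)}f^p$ is a subsolution, and it lies below $u$ on the parabolic boundary. By comparison, $a>0$ on $S\cap B_{1/2}(\theta_0)$. Iterating gives $a>0$ on $S$.

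The equation is then uniformly parabolic near $S\times\{0\}$, so $u$ is smooth up to $t=0$. ∎

The boundedness of $u_t$ gives the following estimate, uniformly on $S$:
$$a>0\quad\Longrightarrow\quad H_s=O(e^{s/\beta})\ \text{ as }s\to-\infty. \tag{4}$$

## 3. Uniqueness

Let $\beta\ge\beta_*$, and let $G(s)$ be the solution of (3) that corresponds to $g_\eta$. Put
$$Y=G^{p-1},\quad Z=G'/G+\sigma,\quad A=b+2G'/G+cY,\quad V=(p-1)cYZ.$$
By (4), as $s\to-\infty$ we have $A\asymp Y\asymp e^{-s/\beta}$ and $V=O(1)$. With $W=G(1+\phi)$, equation (3) becomes
$$L\phi:=\phi_{ss}+\Delta_S\phi+A\phi_s+V\phi=\mathcal N(\phi), \tag{5}$$
where
$$\mathcal N(\phi)=-c\,[(1+\phi)^{p-1}-1]\,Y\phi_s-cYZ\,[(1+\phi)^p-1-p\phi].$$
Define the positivity-preserving operators
$$\mathcal Tf(s)=\int_{-\infty}^s e^{-\int_t^sA}f(t)\,dt,\qquad \mathcal If(s)=\int_{-\infty}^s\mathcal Tf(t)\,dt .$$
They have the following properties on any half-line $(-\infty,s_0]$.

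* **(T1)** If $j\ge0$ and $|f|\le e^{-js}$, then $|\mathcal Tf|\le C_je^{(1/\beta-j)s}$. This holds because $A(t)\ge C^{-1}e^{-s/\beta}$ for $t\le s\ll0$.
* **(T2)** If $y''+Ay'=f$, and $y,f$ grow at most exponentially at $-\infty$, then $y'=\mathcal Tf$. Indeed $y'-\mathcal Tf$ is a multiple of $\exp\int_s^{s_0}A$, whose primitive grows doubly exponentially.
* **(T3)** For bounded continuous $f,\kappa$ and $y_0\in\mathbb R$, Picard iteration solves $y=y_0+\mathcal I(f+\kappa y)$, with $\sup|y|\le C_\kappa(|y_0|+\sup|f|)$. This follows from $|\mathcal If(s)|\le C\int_{-\infty}^se^{t/\beta}\sup_{(-\infty,t]}|f|\,dt$.

Let $\mu_\ell=\ell(\ell+n-2)$ be the eigenvalues of $-\Delta_S$.

**Proof of Theorem 1(b).** Fix $s_0<\log R$ and work on $(-\infty,s_0]$. We have $\phi\to0$ uniformly as $s\to-\infty$, and $Y\phi_s$ is bounded by (4). So (5) gives, for some $K>0$,
$$|\phi_{ss}+\Delta_S\phi+A\phi_s|\le K|\phi|.$$

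Take any $\ell$ with $\mu_{\ell+1}-\mu_\ell>4K$. Let $P(s)$ and $Q(s)$ be the $L^2(S)$ norms of the projections of $\phi(s,\cdot)$ onto spherical harmonics of degree $\le\ell$ and $>\ell$, respectively. Applying (T2) to the first projection gives
$$P\le\mathcal I\big((\mu_\ell+K)P+KQ\big). \tag{6}$$
Differentiating $Q^2$ twice and using Cauchy–Schwarz gives
$$Q''+AQ'\ge\mu_{\ell+1}Q-K(P+Q)\qquad\text{where }Q>0. \tag{7}$$

Put $\mu=\mu_\ell+2K$, and let $\zeta\ge1$ solve $\zeta=1+\mu\mathcal I\zeta$. Then $\zeta''+A\zeta'=\mu\zeta$. Let $\bar P=\sup P/\zeta$ and $\bar Q=\sup Q/\zeta$. Since $\mathcal I\zeta\le\zeta/\mu$, inequality (6) gives $\mu\bar P\le(\mu_\ell+K)\bar P+K\bar Q$. That is, $\bar P\le\bar Q$.

If $\bar Q>0$, the supremum is attained, because $Q\to0$ at $-\infty$. Suppose it is attained at some $s<s_0$. At that point $P\le Q$ and $Q''+AQ'\le\mu Q$. Then (7) gives $\mu_{\ell+1}-2K\le\mu$, a contradiction.

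Hence $\bar Q=Q(s_0)/\zeta(s_0)$ in all cases, and so $P(s_0)\le Q(s_0)$. This holds for every large $\ell$. Letting $\ell\to\infty$ gives $\phi(s_0,\cdot)=0$. Since $s_0$ was arbitrary, $v=g_\eta$. ∎

## 4. A priori estimates

From now on $v$ solves (1) in $\mathbb R^n\setminus\{0\}$.

**Lemma 5.** *If $a>0$ or $\beta\ge\beta_*$, then $u_t\le0$. Equivalently, $W_s+\sigma W\ge0$ and $\Delta v^m\le0$.*

*Proof.* Fix $t_0<t_1<0$. For $\lambda>1$ close to $1$, consider on $[t_0,t_1]$ the solution
$$\tilde u(x,t)=\lambda^{-1/(1-m)}u(x,t_0+\lambda(t-t_0)).$$
Put $d=(\tilde u-u)_+$ and $z=(\tilde u^m-u^m)_+\le d^m$. Then $d(\cdot,t_0)=0$, and Kato's inequality gives $d_t\le\Delta z$ away from $x=0$.

If $a>0$, then $z$ vanishes near $x=0$. If $a\equiv0$, then $z=o(|x|^{-mq})$ and $mq\le n-2$. In both cases $z=o(|x|^{2-n})$ uniformly in $t$. So a cutoff at $|x|\sim\varepsilon$ produces an error $o(1)$ as $\varepsilon\to0$, and
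$$\int d(\cdot,t)\,\zeta\le\int_{t_0}^t\!\!\int z\,\Delta\zeta\qquad\text{for all }0\le\zeta\in C_c^\infty(\mathbb R^n). \tag{8}$$
In particular $\Phi=\int_{t_0}^{t_1}z\,dt$ is subharmonic in $\mathbb R^n$ in the sense of distributions.

Take $\zeta=\zeta_0(x/R)^j$, where $\zeta_0$ is a cutoff equal to $1$ on $B_1$ and $j\ge\frac2{1-m}$ is an integer. Then $|\Delta\zeta|\le CR^{-2}\zeta^m$. By (8) and Hölder's inequality, $D(t)=R^{-n}\int d\,\zeta$ is bounded and satisfies $D(t)\le CR^{-2}\int_{t_0}^tD^m$. Hence $D\le CR^{-2/(1-m)}$.

It follows that the average of $\Phi$ over $B_R$ tends to $0$ as $R\to\infty$. Thus $\Phi=0$, which means $\tilde u\le u$. Differentiating at $\lambda=1$ gives $(t-t_0)u_t\le u/(1-m)$. Now let $t_0\to-\infty$. ∎

Let $N(s)$ and $M(s)$ be the averages of $W$ and $W^p$ over $S$. Under the hypothesis of Lemma 5, $v^m$ is positive and superharmonic in $\mathbb R^n\setminus\{0\}$. Therefore
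$$v(y)\ge\min_{|x|=r}v(x)\qquad\text{for }0<|y|\le r. \tag{9}$$
Also, the spherical mean of $v^m$ is a positive concave function of $r^{2-n}\in(0,\infty)$. It is thus nonincreasing in $r$, and its product with $r^{n-2}$ is nondecreasing. This says
$$-\bar\nu N\le N'\le\nu N. \tag{10}$$

**Proof of Theorem 1(c).** As $s\to-\infty$ we have $N\asymp e^{-\sigma s}$, while (10) gives $N=O(e^{-\bar\nu s})$. So $\sigma\le\bar\nu$.

If $\sigma=\bar\nu$, then $u^m(\cdot,0)=a^m|x|^{2-n}$ is superharmonic, being a locally uniform limit of superharmonic functions. So $\Delta_Sa^m\le0$ and $a$ is constant. Now apply Theorem 1(b). ∎

For the rest of the paper we assume $\beta\ge\beta_*$.

**Lemma 6.** *(i) $M$ is bounded on $[0,\infty)$. If $a\equiv0$, it is bounded on $\mathbb R$.*

*(ii) If $m>m_1$, then $W$ is bounded on $[0,\infty)\times S$.*

*Proof.* (i) Let $\mathcal M=\frac cpM+N'+\bar\nu N$. By (10) and Jensen's inequality, $\mathcal M\ge\frac cpM\ge\frac cpN^p$. Averaging (3) gives
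$$\mathcal M'+p\sigma\mathcal M=(\nu+p\sigma)(N'+\bar\nu N)\le CN\le C\mathcal M^m.$$
So $y=\mathcal M^{1-m}$ satisfies $y'+y/\beta\le C$, and is bounded on $[0,\infty)$. If $a\equiv0$, then $e^{s/\beta}y\to0$ as $s\to-\infty$, and hence $y\le C\beta$ on $\mathbb R$.

(ii) Fix $0\le\zeta\in C_c^\infty(0,1)$ with integral $1$. For $s\ge0$ let $\widehat W(\theta)=\int W(s+t,\theta)\zeta(t)\,dt$. Integrate (3) against $\zeta$, moving all $s$-derivatives onto $\zeta$. Since $e^{\sigma s}W$ is nondecreasing in $s$, we obtain
$$W(s,\cdot)\le C\widehat W,\qquad |(1-\Delta_S)\widehat W|\le C\big(1+W(s+1,\cdot)^p\big).$$
The mapping properties of $(1-\Delta_S)^{-1}$ in dimension $n-1$ now give
$$\|W(s,\cdot)\|_{L^{\tilde r}}\le C\big(1+\|W(s+1,\cdot)\|_{L^r}^p\big)\quad\text{if }p\le r\le\tilde r\le\infty\text{ and }\frac pr-\frac1{\tilde r}<\frac2{n-1}.$$
For $r\ge p$ we have $\frac pr\le\frac1r+1-m$. So each application lowers $1/r$ by any amount less than $\frac2{n-1}-(1-m)=m-m_1>0$. By (i) we may start at $r=p$, and we reach $r=\infty$ in finitely many steps. ∎

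**Lemma 7.** *(i) If $W$ is bounded for $s\ge0$, then either $\inf_{s\ge0}W>0$, or $\beta=\beta_*$ and $v=g_\eta$ for some $\eta$.*

*(ii) If $W$ is bounded on $\mathbb R\times S$, then either $\inf W>0$, or $v$ extends to a solution in $\mathbb R^n$.*

*Proof.* Let $I=[0,\infty)$ in case (i) and $I=\mathbb R$ in case (ii). Viewing (3) as a linear equation with bounded coefficients, Harnack's inequality gives $W\asymp N$ on $I\times S$.

Let $J=N'+\sigma N$, so that $0\le J\le(\nu+\sigma)N$. With a bar denoting the average over $S$, equation (3) and (10) give
$$J'-\nu J=(\bar\nu-\sigma)(\nu N-N')-c\,\overline{W^{p-1}(W_s+\sigma W)}\ \ge\ -c\,(\max_SW)^{p-1}J. \tag{11}$$
Hence $J'\ge-CJ$ on $I$. There is also $\varepsilon>0$ such that $J'\ge\frac\nu2J$ at all points of $I$ where $N\le\varepsilon$.

Choose $T$ with $e^{-\sigma T}\sup_IN\le\varepsilon/2$. If $s-T\in I$ and $N(s)=\varepsilon$, then
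$$\varepsilon=e^{-\sigma T}N(s-T)+\int_{s-T}^se^{-\sigma(s-t)}J(t)\,dt\le\frac\varepsilon2+Te^{CT}J(s).$$
So $J(s)\ge\delta$ for a fixed $\delta>0$. From such a point on, $J$ increases as long as $N\le\varepsilon$. Consequently
$$N(s_1)\ge\varepsilon,\ \ s_1-T\in I\quad\Longrightarrow\quad N\ge\min\Big(\varepsilon,\frac\delta{\nu+\sigma}\Big)\text{ on }[s_1,\infty). \tag{12}$$

(i) By (12) we may assume $N<\varepsilon$ on $[T,\infty)$. There $J$ is bounded and $J'\ge\frac\nu2J$, so $J=0$. By (11), $J\equiv0$ on $\mathbb R$. Then $H_s\equiv0$, so $a>0$. The identity in (11) now reads $(\bar\nu-\sigma)(\nu+\sigma)N=0$, so $\beta=\beta_*$. Apply Theorem 1(c).

(ii) By (12) we may assume $N<\varepsilon$ near $-\infty$. There $J=O(e^{\nu s/2})$, and so
$$N(s)=\int_{-\infty}^se^{-\sigma(s-t)}J(t)\,dt=O(e^{\nu s/2}).$$
Thus $(\max_SW)^{p-1}$ is integrable at $-\infty$, and (11) improves both bounds to $O(e^{\nu s})$. Harnack's inequality and gradient estimates give $W+|W_s|=O(e^{\nu s})$.

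So $v^m$ and $\Delta v^m$ are bounded near $0$, and $v$ has a positive lower bound there by (9). The singularity is therefore removable. ∎

## 5. Classification

**Lemma 8.** *Let $W$ solve (3) on $\mathbb R\times S$ with $\Lambda^{-1}\le W\le\Lambda$. If $W$ is independent of $\theta$, or if $m>m_0$, then $W\equiv1$.*

*Proof.* Let $\mathcal K$ be the set of all solutions with these bounds. It is compact in $C^2_{\rm loc}$ and invariant under rotations and translations in $s$. Lemma 5 applies to all its elements.

*Case 1: $W=W(s)$.* The functions $Y=W^{p-1}$ and $Z=W'/W+\sigma\ge0$ satisfy
$$Y'=(p-1)(Z-\sigma)Y,\qquad Z'=(\nu+\sigma-Z)(Z+\bar\nu-\sigma)-cYZ. \tag{13}$$
If $Z$ vanished at a point, then $Z'$ would vanish there too. This would force $\sigma=\bar\nu$ and $Z\equiv0$, contrary to boundedness. By compactness, $(Y,Z)$ therefore stays in a compact subset of $(0,\infty)^2$.

Let $F(Z)=(\nu+\sigma-Z)(Z+\bar\nu-\sigma)/Z$. Then $F(\sigma)=c$, and $F'\le-1$ because $\sigma\le\bar\nu$. The Volterra function $\mathcal E=Z-\sigma\log Z+\frac c{p-1}(Y-\log Y)$ satisfies
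$$\mathcal E'=(Z-\sigma)(F(Z)-F(\sigma))\le-(Z-\sigma)^2.$$
By LaSalle's principle, $(Y,Z)\to(1,\sigma)$ as $s\to\pm\infty$. So $\mathcal E$ is constant, $Z\equiv\sigma$ and $W\equiv1$.

*Case 2: $0\le b<1$.* The bounded function
$$E(s)=\int_S\Big[\tfrac12W_s^2-\tfrac12|\nabla_SW|^2+k\Big(\frac{W^{p+1}}{p+1}-\frac{W^2}2\Big)\Big]$$
satisfies $E'=-\int_S(b+cW^{p-1})W_s^2$. So every limit of translates of $W$ as $s\to\pm\infty$ is independent of $s$. By (F2) it equals $1$. Hence $E(+\infty)=E(-\infty)$, so $W_s\equiv0$ and $W\equiv1$.

*Case 3: $b<0$.* Let $\mathcal F$ be the set of functions $w(x)=|x|^{-\nu}W(\log|x|,x/|x|)$ with $W\in\mathcal K$. For $0<\lambda<1$ put
$$\Sigma_\lambda=\{|x-e_1|\ge\lambda\}\setminus\{0\},\qquad w^\lambda(x)=\Big(\frac\lambda{|x-e_1|}\Big)^{n-2}w\Big(e_1+\frac{\lambda^2(x-e_1)}{|x-e_1|^2}\Big).$$
Call $\lambda$ *good* if $w^\lambda\le w$ on $\Sigma_\lambda$ for all $w\in\mathcal F$. The good set is closed in $(0,1)$.

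Small $\lambda$ are good. Indeed, by compactness there is $\rho\in(0,\frac12)$ such that $r^{(n-2)/2}w(e_1+r\theta)$ increases on $(0,\rho]$ for all $w$ and $\theta$. This handles $\lambda\le|x-e_1|\le\rho$. For $|x-e_1|\ge\rho$ and small $\lambda$ we have
$$w^\lambda\le C\lambda^{n-2}|x-e_1|^{2-n}\le\Lambda^{-1}|x|^{-\nu}\le w,$$
since $0<\nu<n-2$.

Next we show that the good set is open. Let $\lambda$ be good, and let $u$ correspond to an element of $\mathcal K$. Each $u^m(\cdot,t)$ is a multiple of an element of $\mathcal F$, so $z=u^m-(u^m)^\lambda\ge0$ on $\Sigma_\lambda\times(-\infty,0)$. Since $u_t\le0$ and $p<\frac{n+2}{n-2}$,
$$\Delta(u^m)^\lambda=\Big(\frac\lambda{|x-e_1|}\Big)^{n+2-p(n-2)}\partial_t[(u^m)^\lambda]^p\ \ge\ \partial_t[(u^m)^\lambda]^p .$$
Thus $\partial_t(\kappa z)\ge\Delta z$ for a smooth positive function $\kappa$. Moreover $z\to\infty$ as $x\to0$ at each time. By the strong maximum principle and Hopf's lemma, for every $w\in\mathcal F$ the difference $w-w^\lambda$ is positive in the interior of $\Sigma_\lambda$. It also has positive derivative in the direction $x-e_1$ on $|x-e_1|=\lambda$.

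Suppose now that $\lambda_j\to\lambda$, $w_j\in\mathcal F$, $x_j\in\Sigma_{\lambda_j}$ and $w_j^{\lambda_j}(x_j)>w_j(x_j)$. The bounds on $\mathcal F$ keep $x_j$ away from $0$ and $\infty$. A subsequential limit of $(w_j,x_j)$ then contradicts one of the two strict inequalities just proved. So the good set is open.

Hence every $\lambda<1$ is good. Let $\lambda\to1$ and use dilation invariance. We find that outside $B_R(Re_1)$, each $w\in\mathcal F$ dominates its Kelvin transform in that sphere. Letting $R\to\infty$ gives $w(-x_1,x')\le w(x_1,x')$ for $x_1<0$. By rotation invariance every $w\in\mathcal F$ is radial, and Case 1 applies. ∎

**Proof of Theorem 2.** Suppose first that $v$ is radial. If $a>0$, then $v=g_\eta$ by Theorem 1(b). If $a\equiv0$, then $W$ is bounded on $\mathbb R$ by Lemma 6(i). Lemmas 7(ii) and 8 then give $v=\mathcal C$ or $v=v_\lambda$. This proves (c).

By Lemma 6(ii), case (a) is contained in case (b). It remains to prove that $v$ is radial in case (b). By Lemma 7(i) we may assume $W\asymp1$ for $s\ge0$. Applying Lemma 8 to limits of translates, we get $W\to1$ in $C^2$ as $s\to\infty$.

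*Step 1: there is $\gamma>1$ such that $|\nabla_SW|=O(e^{-\gamma s})$ as $s\to\infty$.*

Since $b<1$ and $c>0$, we can choose $\gamma>1$ and $0<\varepsilon<1-b$, with $\varepsilon<1$, such that
$$(1+\varepsilon)\gamma^2-(b+c)\gamma<1-b-\varepsilon. \tag{14}$$
Let $\phi$ be the derivative of $W$ along a rotation field of $S$. It has mean zero on $S$ and satisfies
$$\phi_{ss}+\Delta_S\phi+(b+c+o(1))\phi_s+(n-2+b+o(1))\phi=0 .$$
Put $\rho(s)=\|\phi(s,\cdot)\|_{L^2(S)}$. We have $\|\nabla_S\phi\|^2\ge(n-1)\rho^2$ and $\|\phi_s\|\ge|\rho'|$. Hence there is $s_1$ such that, for $s\ge s_1$ and where $\rho>0$,
$$\rho''+(b+c)\rho'+\varepsilon\rho'^2/\rho\ge(1-b-\varepsilon)\rho .$$
Choose $K$ with $\rho(s_1)<Ke^{-\gamma s_1}$. At a positive interior maximum of $\rho-Ke^{-\gamma s}$, this inequality would contradict (14). Since $\rho\to0$, it follows that $\rho\le Ke^{-\gamma s}$. Interior estimates give the pointwise bound.

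*Step 2: reflection far from the origin.*

Let $\mu>0$, $x_1>\mu$ and $y=(2\mu-x_1,x')\ne0$. We claim that for some $R_0$ depending only on $v$,
$$v(x)\le v(y)\qquad\text{whenever }|x|\ge R_0\text{ and }\mu|x|^{\gamma-1}\ge R_0. \tag{15}$$
If $|y|\le|x|/2$, this follows from (9) and $W\to1$.

Let $|y|>|x|/2$. From $|x|^2-|y|^2=2\mu|x-y|$ we get $\log(|x|/|y|)\ge\mu|x-y|/|x|^2$. The angle between $x$ and $y$ is at most $\pi|x-y|/|x|$. For large $s$ we have $\partial_s\log v^m\le-\nu/2$. So Step 1 gives
$$\log\frac{v^m(y)}{v^m(x)}\ge\frac{|x-y|}{|x|^2}\Big(\frac{\nu\mu}2-C|x|^{1-\gamma}\Big),$$
and (15) follows.

*Step 3: propagation in time.*

Let $x^*=(2-x_1,x')$ and $\Omega=\{x_1>1\}\setminus\{2e_1\}$. Fix $t_1<0$. Apply (15) at the point $\mu x$, with $\mu=(-t)^\beta$. It shows that $u(x,t)\le u(x^*,t)$ in two situations:

* for all $x\in\Omega$, at a sufficiently negative time $t=t_0<t_1$;
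* for all $t\in[t_0,t_1]$, when $x\in\Omega$ is sufficiently large.

By Kato's inequality,
$$\Phi(x)=\int_{t_0}^{t_1}\big(u^m(x,t)-u^m(x^*,t)\big)_+\,dt$$
is subharmonic in $\Omega$. It is bounded, so the point $2e_1$ is removable. It vanishes on $\{x_1=1\}$ and near infinity. Hence $\Phi=0$.

Since $t_1$ is arbitrary, $v(x)\le v(2\mu-x_1,x')$ whenever $x_1>\mu>0$. Letting $\mu\to0$ gives $v(x_1,x')\le v(-x_1,x')$ for $x_1>0$. The same holds in every direction, so $v$ is radial. ∎

## 6. Non-radial solutions

Let $m\le m_0$ and $\beta>\beta_*$, and return to the notation of Section 3. Now $b\ge1$, and
$$\mu_1\le2\bar\nu<\mu_2,\qquad\text{with equality exactly when }m=m_0.$$
By Lemmas 6–8, $G\to1$ and $G'\to0$ as $s\to\infty$. The convergence is exponential, since the linearization at $1$ is $y''+(b+c)y'+2\bar\nu y=0$. Hence $A\to b+c$, $V\to2\bar\nu$ and $cYZ\to k$ exponentially. Also $Y\asymp1+e^{-s/\beta}$ on $\mathbb R$.

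For small $\delta>0$ let $\varpi(s)=(1+e^{s/\beta})^{\beta\delta}$, and define
$$|f|_0=\sup_{\mathbb R}\varpi|f|,\qquad |y|_1=|y|_0+|Yy'|_0,\qquad L_\ell y=y''+Ay'+(V-\mu_\ell)y.$$
By (T1) and $b+c>0$,
$$\sup|Y\mathcal Tf|\le C\sup|f|,\qquad |Y\mathcal Tf|_0\le C|f|_0. \tag{16}$$

**Lemma 9.** *For small $\delta$, each $L_\ell$ has a linear right inverse $\mathcal R_\ell$ on continuous functions with $|f|_0<\infty$, such that $|\mathcal R_\ell f|_1\le C|f|_0$ with $C$ independent of $\ell$. If $m<m_0$, there is also $h$ with $L_1h=0$, $h(-\infty)=1$ and $|h|_1<\infty$.*

*Proof.* Let $\xi(s)=-(\log g_\eta^m)'(e^s)=e^{-s}(\nu+\sigma-Z)$. By (10), $Z\le\nu+\sigma$. Equality is impossible, since (13) would give $Z'<0$ at a maximum of $Z$. So $\xi>0$, and the limits of $Z$ at $\pm\infty$ show that $\xi\asymp e^{-s}$ on $\mathbb R$. Differentiating (1) for $g_\eta$ with respect to $x_1$ gives
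$$L_1\xi=-cY\xi. \tag{17}$$

*The modes $\ell\ge2$.* Since $V-\mu_2$ has a negative limit at $+\infty$, (17) shows that for large $K$ and some $\varepsilon_0>0$,
$$L_\ell(1+K\xi)\le V-\mu_2-K(\mu_2-\mu_1)\xi\le-\varepsilon_0 .$$
Let $f$ be bounded and continuous. Solving Dirichlet problems on $[-j,j]$ and letting $j\to\infty$ gives a solution of $L_\ell y=f$ with $|y|\le C(1+K\xi)\sup|f|$.

By (T1) and (T2), a bound $O(e^{-js})$ for $y$ at $-\infty$ improves to $O(e^{-j's})$ with $j'=(j-\frac1{2\beta})_+$. After finitely many steps we get $\sup|y|\le C_\ell\sup|f|$. When $\mu_\ell\ge2\sup V$, constant barriers give $\sup|y|\le2\mu_\ell^{-1}\sup|f|$. Together with (T2) and (16), this gives
$$\sup|y|+\sup|Yy'|\le C\sup|f|\qquad\text{uniformly in }\ell\ge2 .$$

The bounded solution is unique. Indeed, a bounded solution of $L_\ell y=0$ tends to $0$ at $+\infty$, because the limit equation has no nonzero bounded entire solution. So $y/(1+K\xi)\to0$ at both ends, and $y=0$ by the maximum principle. Thus $y=\mathcal R^0_\ell f$ depends linearly on $f$.

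Finally, $|\varpi'|/\varpi\le C\delta/Y$ and $|\varpi''|/\varpi\le C\delta$. So $\mathcal D=\varpi L_\ell\varpi^{-1}-L_\ell$ satisfies $\|\mathcal D\mathcal R_\ell^0\|_{L^\infty\to L^\infty}\le C\delta$. For small $\delta$ we take
$$\mathcal R_\ell=\varpi^{-1}\mathcal R^0_\ell(1+\mathcal D\mathcal R^0_\ell)^{-1}\varpi.$$

*The modes $\ell=0,1$.* Use (T3) to solve $L_\ell y=f$ on $(-\infty,0]$ with $y(-\infty)=0$, and continue the solution to $\mathbb R$. In the same way solve $L_1h=0$ with $h(-\infty)=1$.

If $\mu_\ell<2\bar\nu$, the limit equation $y''+(b+c)y'+(2\bar\nu-\mu_\ell)y=0$ is exponentially stable. Hence so is $L_\ell y=0$ on $[0,\infty)$. For small $\delta$ this gives $|y|_1\le C|f|_0$. It also gives $|h|_1<\infty$ when $m<m_0$.

The remaining case is $\ell=1$, $m=m_0$. Here $V-\mu_1$ decays exponentially, and $y'=\mathcal T(f+(\mu_1-V)y)$ gives
$$|y'(s)|\le Ce^{-\delta s}\Big(|f|_0+\sup_{t\le s}|y(t)|\Big)\qquad(s\ge0).$$
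By Gronwall's inequality, $\sup|y|+|Yy'|_0\le C|f|_0$. So $y(+\infty)$ exists. Likewise $|Yh'|_0<\infty$ and $h(+\infty)$ exists.

We claim that $h(+\infty)\ne0$. By (17), $z=h/\xi$ solves $z''+(A+2\xi'/\xi)z'=cYz$, so it has no positive local maximum. It is positive near $-\infty$ and tends to $0$ there. Hence it is positive and nondecreasing, and $h\ge C^{-1}e^{-s}$ for $s\ge0$. On the other hand, the coefficients of $L_1$ converge exponentially, so $L_1$ has a fundamental system asymptotic to $1$ and $e^{-(b+c)s}$. Since $b+c>1$, the claim follows.

Then $\mathcal R_1f=y-y(+\infty)h/h(+\infty)$ has the required bound. ∎

**Proof of Theorem 3.** For $f=\sum_\ell f_\ell(s)\Theta_\ell(\theta)$ put
$$\|f\|=\sum_\ell\sup|f_\ell|,\qquad \|f\|_i=\sum_\ell|f_\ell|_i\quad(i=0,1).$$
These norms define Banach spaces. By (F3), $\|fg\|\le\|f\|\|g\|$ and $\|fg\|_0\le\|f\|\|g\|_0$. Expanding $\mathcal N$ in binomial series, we obtain
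$$\|\mathcal N(\phi_1)-\mathcal N(\phi_2)\|_0\le C\tau\|\phi_1-\phi_2\|_1\qquad\text{if }\|\phi_i\|+\|Y\partial_s\phi_i\|\le\tau\le\tfrac12. \tag{18}$$
By Lemma 9, $\mathcal R=\bigoplus_\ell\mathcal R_\ell$ satisfies $\|\mathcal Rf\|_1\le C\|f\|_0$, and $L\mathcal Rf=f$ in distributions.

We choose an approximate solution $\phi_0$ of (5).

* If $m<m_0$, let $\phi_0=\varepsilon h(s)\theta_1$. Then $L\phi_0=0$, and (18) gives $\|\mathcal N(\phi_0)-L\phi_0\|_0=O(\varepsilon^2)$.
* If $m=m_0$, let $\phi_0=\Omega_\varepsilon-1$, where $\Omega_\varepsilon(\theta)=(\cosh\varepsilon-\theta_1\sinh\varepsilon)^{-(n-3)/2}$. Here $p=\frac{n+1}{n-3}$ and $k=\frac{(n-1)(n-3)}4$, and $\Omega_\varepsilon$ is the standard solution of the Yamabe equation $-\Delta_S\Omega+k\Omega=k\Omega^p$. Hence
$$L\phi_0-\mathcal N(\phi_0)=(cYZ-k)(\Omega_\varepsilon^p-\Omega_\varepsilon).$$
For small $\delta$ this is $O(\varepsilon)$ in the norm $\|\cdot\|_0$.

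In both cases $\|\phi_0\|+\|Y\partial_s\phi_0\|=O(\varepsilon)$. By (18), for small $\varepsilon$ the map
$$\psi\mapsto\mathcal R\big(\mathcal N(\phi_0+\psi)-L\phi_0\big)$$
is a contraction of a ball about $0$ for $\|\cdot\|_1$. The radius is $O(\varepsilon^2)$ in the first case and $O(\varepsilon)$ in the second.

Let $\psi$ be the fixed point. Then $\phi=\phi_0+\psi$ solves (5) in distributions. Since $\phi$ and $\phi_s$ are continuous, $\phi$ is smooth by elliptic regularity. So $v=g_\eta(1+\phi)^p$ solves (1) and satisfies $|v/g_\eta-1|\le C\varepsilon$. In particular it has positive trace and the stated decay.

If $m<m_0$, its trace is $\eta(1+p\varepsilon\theta_1+O(\varepsilon^2))$, which is nonconstant. If $m=m_0$, then $W\to\Omega_\varepsilon$ as $s\to\infty$, so $v$ is not radial. Its trace is then nonconstant by Theorem 1(b). ∎

## References

1. K. M. Hui, *Asymptotic behaviour of solutions of the fast diffusion equation near its extinction time*, J. Math. Anal. Appl. 454 (2017); arXiv:1407.2696.
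2. P. Daskalopoulos, J. King, N. Sesum, *Extinction profile of complete non-compact solutions to the Yamabe flow*, arXiv:1306.0859.
3. K. M. Hui, Sunghoon Kim, *Singular limits and properties of solutions of some degenerate elliptic and parabolic equations*, arXiv:1606.03793.
4. K. M. Hui, *Existence and uniqueness of the singular self-similar solutions of the fast diffusion equation and logarithmic diffusion equation*, arXiv:2308.10221.
5. S.-Y. Hsu, *Singular limit and exact decay rate of a nonlinear elliptic equation*, arXiv:1107.2735.
6. S.-Y. Hsu, *Non-existence of radially symmetric singular self-similar solutions of the fast diffusion equation*, arXiv:2503.08448.
7. M.-F. Bidaut-Véron, L. Véron, *Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations*, Invent. Math. 106 (1991).
8. T. Jin, J. Xiong, *Singular extinction profiles of solutions to some fast diffusion equations*, arXiv:2008.02059.
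9. P. Daskalopoulos, N. Sesum, *The classification of locally conformally flat Yamabe solitons*, Adv. Math. 240 (2013).
10. E. DiBenedetto, U. Gianazza, V. Vespri, *Harnack's Inequality for Degenerate and Singular Parabolic Equations*, Springer, 2012.
11. M. A. Herrero, M. Pierre, *The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$*, Trans. Amer. Math. Soc. 291 (1985).
12. Ph. Bénilan, M. G. Crandall, *Regularizing effects of homogeneous evolution equations*, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.
13. H. Zou, *Symmetry of positive solutions of $\Delta u+u^p=0$ in $\mathbb R^n$*, J. Differential Equations 120 (1995).
14. Y. Y. Li, M. Zhu, *Uniqueness theorems through the method of moving spheres*, Duke Math. J. 80 (1995).
15. L. Wang, *Uniqueness of self-similar shrinkers with asymptotically conical ends*, J. Amer. Math. Soc. 27 (2014).
16. I. J. Schoenberg, *Positive definite functions on spheres*, Duke Math. J. 9 (1942).
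17. J. L. Vázquez, *Smoothing and Decay Estimates for Nonlinear Diffusion Equations*, Oxford Univ. Press, 2006.
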